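\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}

\title[Nonzero idempotents of cyclotomic quiver Hecke algebras]
{Nonzero idempotents of cyclotomic quiver\\ Hecke algebras of affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the joint spectrum of the Jucys--Murphy elements in characteristic $2$ by explicit inequalities, and we prove that membership in the spectrum is $\NP$-complete in every odd characteristic. More generally, deciding whether $e(\nu)\ne0$ in a cyclotomic quiver Hecke algebra is $\NP$-hard for each fixed weight of positive level, in type $A_2^{(1)}$ and in every affine type with at least four vertices.
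\end{abstract}

\maketitle

\section*{Introduction}

The joint eigenvalues of the \emph{Jucys--Murphy elements} $(1,j)+\cdots+(j-1,j)$, $1\le j\le n$, serve as weights for representations of the symmetric group $\Sym_n$. In characteristic zero, Okounkov and Vershik \cite{OV} describe them by three conditions: the sequence starts with $0$; each later entry $a$ has $a-1$ or $a+1$ somewhere before it; and both $a-1$ and $a+1$ occur between any two entries equal to $a$.

In characteristic $p$, the group algebra is a \emph{cyclotomic quiver Hecke algebra} $R^\Lambda(n)$ of Khovanov--Lauda \cite{KL} and Rouquier \cite{R}, of type $A_{p-1}^{(1)}$ and with $\Lambda=\Lambda_0$. This is a theorem of Brundan and Kleshchev \cite{BK1}, which also covers cyclotomic Hecke algebras at roots of unity. A sequence $\nu$ is a joint eigenvalue exactly when the generator $e(\nu)$ of $R^\Lambda(n)$ is nonzero.

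The problem of determining which $e(\nu)$ are nonzero is discussed in the introduction of \cite{HS}. Two kinds of criteria are known. In types $A_\ell^{(1)}$ and $C_\ell^{(1)}$, the condition is that some standard tableau has residue sequence $\nu$ \cite{AP,APS,BK2,HM}. Hu and Shi \cite[Thm.\ 1.3]{HS} gave an answer in every symmetrizable type: a certain signed sum over the stabilizer of $\nu$ in $\Sym_n$ must be nonzero. The first criterion involves a search among exponentially many objects, and the second a sum of exponentially many terms. They leave open whether the spectrum has a description which can be checked efficiently, as it has in characteristic zero. We know of no earlier result on this question for any $p$.

In this paper, we answer it for all symmetric groups and, more generally, for all weights in type $A_\ell^{(1)}$. For $p=2$ the answer is positive: $\nu$ is a joint eigenvalue if and only if
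$$(n_0-n_1)^2\le n_0$$
for each prefix of $\nu$, where $n_i$ is the number of letters $i$ in the prefix (Theorem \ref{Thm: two}). For every fixed odd $p$, membership in the spectrum is $\NP$-complete. In fact, for every fixed $\Lambda$ of positive level, deciding whether $e(\nu)\ne0$ is $\NP$-hard in type $A_2^{(1)}$ and in all affine types with at least four vertices (Theorem \ref{Thm: main}). Thus no polynomial time criterion exists in these cases unless $\mathsf{P}=\NP$. Unless $\NP=\mathsf{coNP}$, there is not even a complete list of efficiently verifiable obstructions, such as inequalities or forbidden patterns. We do not treat the six remaining affine types $A_2^{(2)}$, $A_4^{(2)}$, $C_2^{(1)}$, $D_3^{(2)}$, $G_2^{(1)}$ and $D_4^{(3)}$.

Let us outline the proof of hardness. By the categorification theorem of Kang and Kashiwara \cite{KK}, the question is whether $f_{\nu_n}\cdots f_{\nu_1}$ kills the highest weight vector of $V(\Lambda)$. We first work in type $A_2^{(1)}$ and move to a distant extremal vector. There, suitable monomials act as creation and annihilation operators of the homogeneous Heisenberg algebra. The use of such weights comes from the theory of RoCK blocks \cite{CK,LM}. We compute the annihilation operators by Garland's identity \cite{Ga}, and the creation operators by a Gauss decomposition in the loop group. The minors which appear count subwords, as in the path models of \cite{LP,Sc}.

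The main step is to find a family of creation operators, each of which offers a choice between two alternatives that are incomparable in the dominance order (Proposition \ref{Prop: support}). The choice comes from the fact that $201201201$ is a shuffle of $201$, $201$ and $102$. Products of these operators encode a numerical matching problem. Reductions from such numerical problems to shuffle problems go back to Warmuth and Haussler \cite{WH}. Finally, a walk along alcoves transfers the result from $A_2^{(1)}$ to higher rank.

\section{Affine Lie algebras}

Let $\g$ be an affine Kac--Moody algebra over $\C$ with index set $I=\{0,1,\ldots,\ell\}$, labelled as in \cite{Kac}. We write $e_i,f_i,h_i$ for the Chevalley generators and simple coroots, $\alpha_i$ for the simple roots, $a_{ij}=\langle h_i,\alpha_j\rangle$, $r_i$ for the simple reflections and $\delta$ for the null root.

Let $\Lambda$ be a dominant integral weight of level $k\ge1$, and let $V(\Lambda)$ be the irreducible module with highest weight vector $v_\Lambda$. By \cite[Prop.\ 11.4]{Kac}, the invariant form satisfies
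\begin{equation}\label{Eq: norm}
(\mu|\mu)\le(\Lambda|\Lambda)\quad\text{for every weight $\mu$ of $V(\Lambda)$.}
\end{equation}

We write elements of $I^n$ as words $\nu=\nu_1\cdots\nu_n$, and exponents on letters or words denote repetition. Put $f_\nu=f_{\nu_n}\cdots f_{\nu_1}$, so that the first letter acts first, and define
$$\Spec(\Lambda)=\{\nu\mid f_\nu v_\Lambda\ne0\}.$$
In all statements on complexity, $\g$ and $\Lambda$ are fixed, and the input is the word $\nu$ written out letter by letter.

Let $\dot r_i=\exp(f_i)\exp(-e_i)\exp(f_i)$. This operator maps $V(\Lambda)_\mu$ onto $V(\Lambda)_{r_i\mu}$ and conjugates the root space $\g_\gamma$ to $\g_{r_i\gamma}$ \cite[\S3.8]{Kac}. We write $u\doteq u'$ if $u=cu'$ for some $c\in\C^\times$.

\begin{lemma}\label{Lem: sl2}
Let $u\in V(\Lambda)$ satisfy $h_iu=mu$ with $m\ge0$, and let $d\ge0$.
\begin{enumerate}
\item If $e_iu=0$ and $d\le m$, then $f_i^{m-d}u\doteq\dot r_if_i^du$. In particular, $f_i^mu\doteq\dot r_iu$.
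\item If $e_i^{d+1}u=0$, then $f_i^{m+d}u\doteq\dot r_ie_i^du$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), a nonzero $u$ generates a simple $\fsl_2$-module, and $\dot r_i$ exchanges its weight spaces of opposite weights.

In (2), write $u=\sum_{j=0}^df_i^ju_j$ with $e_iu_j=0$ and $h_iu_j=(m+2j)u_j$. For $j<d$ we have $m+d+j>m+2j$, so $f_i^{m+d}u=f_i^{m+2d}u_d\doteq\dot r_iu_d$. Also $e_i^du\doteq u_d$.
\end{proof}

\section{Quiver Hecke algebras}

Let $R^\Lambda(n)$ be a cyclotomic quiver Hecke algebra associated with $\g$ and $\Lambda$, over any field \cite{KK,KL,R}. Its generators include orthogonal idempotents $e(\nu)$, $\nu\in I^n$. We do not need its defining relations, only the proposition below.

In types $A_\ell^{(1)}$ and $C_\ell^{(1)}$, write $\Lambda=\Lambda_{i_1}+\cdots+\Lambda_{i_k}$ modulo $\C\delta$, and consider standard tableaux whose shapes are $k$-tuples of Young diagrams. The \emph{residue} of the node in row $r$ and column $c$ of the $j$th diagram is the unique $i\in I$ such that
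\begin{align*}
i&\equiv i_j+c-r \pmod{\ell+1} &&\text{in type }A_\ell^{(1)},\\
i&\equiv\pm(i_j+c-r) \pmod{2\ell} &&\text{in type }C_\ell^{(1)}.
\end{align*}
The \emph{residue sequence} of a tableau lists the residues of the nodes containing $1,2,\ldots,n$.

\begin{prop}\label{Prop: known}
Let $\nu\in I^n$.
\begin{enumerate}
\item We have $e(\nu)\ne0$ in $R^\Lambda(n)$ if and only if $\nu\in\Spec(\Lambda)$.
\item In types $A_\ell^{(1)}$ and $C_\ell^{(1)}$, this holds if and only if $\nu$ is the residue sequence of a standard tableau. Hence $\Spec(\Lambda)$ is in $\NP$ in these types.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \cite[Thm.\ 6.2]{KK}, the Grothendieck group of finitely generated graded projective modules over all the $R^\Lambda(n)$ is the $\Z[q,q^{-1}]$-form of the quantized $V(\Lambda)$. The class of $R^\Lambda(n)e(\nu)$ is $f_\nu v_\Lambda$. The class of a nonzero projective module remains nonzero at $q=1$.

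(2) The dimension of $e(\nu)R^\Lambda(n)e(\nu)$ is the number of pairs of standard tableaux of the same shape which both have residue sequence $\nu$. This is \cite[Thm.\ 4.20]{BK2} in type $A_\ell^{(1)}$. In type $C_\ell^{(1)}$ it is due to Ariki and Park \cite{AP} for $\Lambda_0$, and is \cite[Thm.\ 2.5]{APS} in general. A tableau serves as a certificate.
\end{proof}

We can now describe the spectrum in characteristic $2$.

\begin{thm}\label{Thm: two}
In type $A_1^{(1)}$, a word lies in $\Spec(\Lambda_0)$ if and only if each of its prefixes satisfies $(n_0-n_1)^2\le n_0$, where $n_i$ is the number of letters $i$ in the prefix.
\end{thm}
\begin{proof}
Necessity is \eqref{Eq: norm} for $\mu=\Lambda_0-n_0\alpha_0-n_1\alpha_1$.

For sufficiency, number rows and columns from $0$. Order the nodes $(r,c)$ of each residue first by $r+c$ and then by $r$. Among the nodes of its residue, $(r,c)$ has position
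$$m^2+r+1\ \text{ if }r+c=2m,\qquad m^2+m+r+1\ \text{ if }r+c=2m+1.$$
If $\nu_s$ is the $j$th letter $i$ of $\nu$, put $s$ in the $j$th node of residue $i$. Let $(r,c)$ be this node, and let $n_0,n_1$ refer to $\nu_1\cdots\nu_s$. We check that its left and upper neighbours, when they exist, have already been filled.

Suppose $r+c=2m>0$, so that $n_0=m^2+r+1$. The left and upper neighbours have positions $n_0-m$ and $n_0-m-1$. If $c>0$, then $n_0<(m+1)^2$, so $n_1\ge n_0-m$. If $c=0$, there is no left neighbour, and $n_0=(m+1)^2$ gives $n_1\ge n_0-m-1$.

Suppose $r+c=2m+1$. The neighbours have positions at most $\min\{n_1-m,(m+1)^2\}$. Either $n_0\ge(m+1)^2$, or the hypothesis gives $n_0\ge n_1-m$.

We have therefore constructed a standard tableau with residue sequence $\nu$.
\end{proof}

\begin{cor}\label{Cor: two}
In type $A_1^{(1)}$, the set $\Spec(\Lambda)$ is decidable in polynomial time for each $\Lambda$.
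\end{cor}
\begin{proof}
By Proposition \ref{Prop: known}(2), the words in $\Spec(\Lambda)$ are the shuffles of $k$ words, one from each $\Spec(\Lambda_{i_j})$. Theorem \ref{Thm: two} also applies to $\Lambda_1$, after exchanging $0$ and $1$. Read $\nu$ from left to right. At each step, keep all $k$-tuples of pairs $(n_0,n_1)$ which can be reached without violating the inequalities. There are at most $(n+1)^{2k}$ such tuples.
\end{proof}

\section{Monomials in type $A_2^{(1)}$}

In this section and the next, $\g$ has type $A_2^{(1)}$. Its derived algebra is the central extension of $\fsl_3[t,t^{-1}]$. Writing $X(n)=X\otimes t^n$, we have
$$[X(n),Y(n')]=[X,Y](n+n')+nk\,\delta_{n,-n'}\operatorname{tr}(XY)$$
on $V(\Lambda)$. In terms of matrix units,
$$f_1=E_{21}(0),\qquad f_2=E_{32}(0),\qquad f_0=E_{13}(-1).$$
Let $\cH$ be the polynomial algebra on the elements $h_i(-n)$, for $i=1,2$ and $n\ge1$, graded by $\deg h_i(-n)=n$.

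Put $\tau=r_0r_2r_1r_2$ and $\dot\tau=\dot r_0\dot r_2\dot r_1\dot r_2$. Then $\tau^{-1}\alpha_i=\alpha_i+\delta$ for $i=1,2$. On the loop algebra, $\dot\tau$ acts as conjugation by a diagonal matrix. As it preserves $\g_{n\delta}$, it commutes with $h_1(n)$ and $h_2(n)$ for $n\ne0$. For $j\ge0$ we set
$$v_j=\dot\tau^jv_\Lambda,\qquad m_i=\langle h_i,\tau^j\Lambda\rangle=\langle h_i,\Lambda\rangle+jk\quad(i=1,2),\qquad m=m_1+m_2.$$
The numbers $m_1,m_2,m$ always refer to the index $j$ under discussion. Note that $m_i\ge jk$ and that $h_i(n)v_j=0$ for $n>0$. Define the word
$$\rho_j=2^{m_2}\,1^{m}\,2^{m_1}\,0^{m+k}.$$

\begin{lemma}\label{Lem: round}
Let $x\in\cH$ be homogeneous.
\begin{enumerate}
\item If $\gamma\in\{\alpha_1,\alpha_2,\alpha_1+\alpha_2\}$ and $n\le j$, then $\tau^j\Lambda+\gamma-n\delta$ is not a weight of $V(\Lambda)$. Hence $E_{ab}(-n)xv_j=0$ whenever $a<b$ and $n+\deg x\le j$.
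\item If $\deg x\le j$, then $f_{\rho_j}xv_j\doteq xv_{j+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The squared norm of this element exceeds $(\Lambda|\Lambda)$ by $2(\tau^j\Lambda|\gamma)-2nk+2>0$. Now apply \eqref{Eq: norm}.

(2) The roots $\alpha_2$, $r_2\alpha_1$, $r_2r_1\alpha_2$, $r_2r_1r_2\alpha_0$ have root vectors
\begin{equation}\label{Eq: four}
E_{23}(0),\qquad E_{13}(0),\qquad E_{12}(0),\qquad E_{13}(1).
\end{equation}
These kill $xv_j$ by (1). The corresponding coroots act on $xv_j$ by $m_2$, $m$, $m_1$ and $m+k$. Four applications of Lemma \ref{Lem: sl2}(1) give $f_{\rho_j}xv_j\doteq\dot\tau xv_j=xv_{j+1}$.
\end{proof}

We first realize annihilation operators. Define linear maps $Q_d:\cH\to\cH$ of degree $-d$ by requiring $\sum_{d\ge0}z^dQ_d$ to be the algebra homomorphism
$$h_i(-n)\longmapsto h_i(-n)-ka_{2i}z^n.$$
Since $[h_2(n),h_i(-n)]=nka_{2i}$, we have
\begin{equation}\label{Eq: Q}
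\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}h_2(n)\Big)xv_j=\sum_{d\ge0}z^d(Q_dx)v_j.
\end{equation}
For $0\le 2d\le j$, consider the following modification of $\rho_j\rho_{j+1}$:
$$\sigma_j(d)=2^{m_2-d}\,1^{m-d}\,2^{m_1+d}\,0^{m+k-d}\;\,2^{m_2+k-d}\,1^{m+2k}\,2^{m_1+k}\,0^{m+3k}.$$

\begin{prop}\label{Prop: annihilation}
If $x\in\cH$ is homogeneous with $\deg x\le j$, and $0\le 2d\le j$, then
$$f_{\sigma_j(d)}\,xv_j\doteq(Q_dx)v_{j+2}.$$
\end{prop}
\begin{proof}
Put $u=xv_j$ and $u'=f_2^du$. By Lemma \ref{Lem: sl2}(1), the first block of $\sigma_j(d)$ sends $u$ to $\dot r_2u'$, up to a nonzero scalar.

The span of the $E_{12}(n)$ and $E_{13}(n)$, $n\ge0$, is stable under $\operatorname{ad}f_2$ and kills $u$. Hence the last three elements of \eqref{Eq: four} kill $u'$. Their coroots act on $u'$ by $m-d$, $m_1+d$ and $m+k-d$. After the first four blocks we therefore have $\dot\tau u'$, up to a nonzero scalar.

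This vector has $h_2$-weight $m_2+k-2d\ge0$. The operator $\dot\tau^{-1}e_2\dot\tau$ is a nonzero multiple of $E_{23}(1)$, and $E_{23}(1)^{d+1}u'=0$ by Lemma \ref{Lem: round}(1). By Lemma \ref{Lem: sl2}(2), the fifth block yields $\dot r_2\dot\tau E_{23}(1)^df_2^du$.

We evaluate this by Garland's identity \cite{Ga}, whose proof we recall. With $\phi=1+\xi\eta t$, we have
$$\begin{pmatrix}1&\xi t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\eta&1\end{pmatrix}
=\begin{pmatrix}1&0\\\eta/\phi&1\end{pmatrix}\begin{pmatrix}\phi&0\\0&\phi^{-1}\end{pmatrix}\begin{pmatrix}1&\xi t/\phi\\0&1\end{pmatrix}.$$
Let both sides act on $u\in V(\Lambda)[[\xi,\eta]]$ through the copy of $\fsl_2[t]$ attached to $\alpha_2$. The last factor on the right fixes $u$. Taking the components of $h_2$-weight $m_2$ gives
$$\sum_{d\ge0}\frac{(\xi\eta)^d}{d!^2}E_{23}(1)^df_2^du=\exp(h_2\otimes\log\phi)\,u=\sum_{d\ge0}(-\xi\eta)^d(Q_dx)v_j,$$
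by \eqref{Eq: Q}.

Thus five blocks yield $\dot r_2(Q_dx)v_{j+1}$, up to a nonzero scalar. This is also the result of applying the first block of $\rho_{j+1}$ to $(Q_dx)v_{j+1}$. The last three blocks of $\sigma_j(d)$ and $\rho_{j+1}$ agree, so Lemma \ref{Lem: round}(2) completes the proof.
\end{proof}

Fix $L\ge1$ and define an algebra homomorphism
$$\chi:\cH\to\C[z_1,\ldots,z_L],\qquad \chi(h_i(-n))=-ka_{2i}(z_1^n+\cdots+z_L^n).$$
For $\bd=(d_1,\ldots,d_L)\in\Z_{\ge0}^L$, put $|\bd|=\sum_s d_s$ and $z^\bd=\prod_s z_s^{d_s}$. By the definition of $Q_d$, if $x$ is homogeneous of degree $|\bd|$, then
\begin{equation}\label{Eq: chi}
Q_{d_L}\cdots Q_{d_1}x=\text{the coefficient of $z^\bd$ in }\chi(x).
\end{equation}

We turn to creation operators. Let $\omega=\omega_1\cdots\omega_n$ be a word. A \emph{strand} of $\omega$ is a subset $S\subset\{1,\ldots,n\}$ along which $\omega$ reads
$$12(012)^w\quad\text{(\emph{type} 1)}\qquad\text{or}\qquad 21(021)^w\quad\text{(\emph{type} 2)}.$$
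We call $w\ge0$ the \emph{winding} of the strand. Let
$$A^\circ=\C[y_1,\ldots,y_n]/(y_p^2\mid\omega_p=0).$$
Let $P_{i,w}\in A^\circ$ be the sum of $\prod_{p\in S}y_p$ over all strands $S$ of type $i$ and winding $w$, and put
$$D_1(z)=\sum_{w\ge0}z^wP_{1,w},\qquad D_2(z)=\sum_{w\ge0}(-z)^wP_{2,w}.$$

\begin{prop}\label{Prop: creation}
Suppose that $\omega$ has $N\le j$ letters $0$, that it has $m+N$ letters $1$ and $m+N$ letters $2$, and that $P_{1,0}$ and $P_{2,0}$ are nonzero. Then there is a homogeneous $G_\omega\in\cH$ of degree $N$ with the following properties.
\begin{enumerate}
\item If $x\in\cH$ is homogeneous and $N+\deg x\le j$, then
$$f_0^{m+k}f_\omega\,xv_j\doteq G_\omega xv_{j+1}.$$
\item The polynomial $\chi(G_\omega)$ is the coefficient of $y_1\cdots y_n$ in
$$P_{1,0}^{m_1}P_{2,0}^{m_2}\prod_{s=1}^L\Big(\frac{D_1(z_s)}{P_{1,0}}\Big)^{k}\Big(\frac{D_2(z_s)}{P_{2,0}}\Big)^{-2k}\ \in A^\circ[z_1,\ldots,z_L].$$
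\end{enumerate}
\end{prop}
\begin{proof}
Let $\F=\C(y_p\mid\omega_p\ne0)$ and $A=\F[y_p\mid\omega_p=0]/(y_p^2)\supset A^\circ$. Write $A=\bigoplus_{w=0}^NA_w$, graded by the degree in the nilpotent variables. Then $B=\bigoplus_wA_wt^{-w}$ is a local $\F$-algebra whose maximal ideal $B_+$ is nilpotent.

No positive powers of $t$ occur in $B$, so the Lie algebra $\fsl_3\otimes B$ acts on $V(\Lambda)\otimes A$. Its ideal $\fsl_3\otimes B_+$ acts nilpotently, and $V(\Lambda)$ is a sum of finite dimensional $\fsl_3$-modules. Hence the action integrates to
$$SL_3(B)=SL_3(\F)\ltimes\exp(\fsl_3\otimes B_+).$$
Consider the elements
$$g=\exp(y_nf_{\omega_n})\cdots\exp(y_1f_{\omega_1}),\qquad \dot w_0=\dot r_2\dot r_1\dot r_2$$
of this group. In the vector representation and its exterior square, the nonzero actions of the $f_i$ on the basis vectors are
\begin{gather*}
\epsilon_1\xrightarrow{\,f_1\,}\epsilon_2\xrightarrow{\,f_2\,}\epsilon_3\xrightarrow{\,f_0\,}t^{-1}\epsilon_1,\\
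\epsilon_1\wedge\epsilon_2\xrightarrow{\,f_2\,}\epsilon_1\wedge\epsilon_3\xrightarrow{\,f_1\,}\epsilon_2\wedge\epsilon_3\xrightarrow{\,f_0\,}-t^{-1}\epsilon_1\wedge\epsilon_2.
\end{gather*}
Moreover, $\dot w_0\epsilon_1=\epsilon_3$ and $\dot w_0(\epsilon_1\wedge\epsilon_2)=\epsilon_2\wedge\epsilon_3$. So the leading principal minors of $\dot w_0^{-1}g$ are $D_1=D_1(t^{-1})$ and $D_2=D_2(t^{-1})$. They are units of $B$. We obtain a Gauss decomposition
$$g=\dot w_0\,g_-g_0g_+,\qquad g_0=\operatorname{diag}(D_1,\,D_2/D_1,\,1/D_2),$$
with $g_-$ lower and $g_+$ upper unitriangular over $B$.

Let $u=xv_j$ with $N+\deg x\le j$. Elements of $B$ have degree at most $N$ in $t^{-1}$, so $g_+u=u$ by Lemma \ref{Lem: round}(1). We also have $g_0u=\Gamma u$, where
$$\Gamma=P_{1,0}^{m_1}P_{2,0}^{m_2}\exp\Big(\sum_{i=1}^2h_i\otimes\log\frac{D_i(t^{-1})}{P_{i,0}}\Big)\in\cH\otimes A.$$
Each $P_{i,0}$ occurs in the denominators of the exponential to a power at most $N\le m_i$. Hence $\Gamma\in\cH\otimes A^\circ$. Let $G_\omega$ be the coefficient of $y_1\cdots y_n$ in $\Gamma$. It is homogeneous of degree $N$. Applying $\chi$, with $a_{21}=-1$ and $a_{22}=2$, proves (2).

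Since $g_--1$ strictly lowers $\fsl_3$-weights, the component of $gu$ with the same $\fsl_3$-weight as $\dot w_0u$ is $\dot w_0\Gamma u$. On the other hand, the coefficient of $y_1\cdots y_n$ in $gu$ is $f_\omega u$. By the hypothesis on the letters, $f_\omega$ lowers the $\fsl_3$-weight of $u$ by $m(\alpha_1+\alpha_2)$, as does $\dot w_0$. Therefore
$$f_\omega u=\dot w_0G_\omega xv_j.$$
The last step in the proof of Lemma \ref{Lem: round}(2), applied to $G_\omega x$, now gives (1).
\end{proof}

\section{The words $\omega_j(a,b)$}

Write $[n]=2^n0^n1^n$. Let $2\le a<b$ and $a+b<L$. Put $N=2k(a+b)$ and assume $j\ge\max\{L,N\}$. We define
$$\omega_j(a,b)=1^{m_1}\,2^{m_2}\,[ka]\,[ka+kb]\,[kb]\,1^{m_2}\,2^{m_1}.$$
This word satisfies the hypotheses of Proposition \ref{Prop: creation}. We denote the resulting element of $\cH$ by $G_j(a,b)$. We call the three bracketed factors \emph{left}, \emph{middle} and \emph{right}, and we use the same adjectives for their letters. A strand contains at most one letter $0$ from each bracket.

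\begin{lemma}\label{Lem: strands}
The strands of $\omega_j(a,b)$ have the following properties.
\begin{enumerate}
\item A strand of type $2$ has winding at most $1$. If its winding is $1$, it contains a left $1$ and a right $2$.
\item A strand of type $1$ has winding at most $3$. If its winding is $2$, it contains a left $1$ or a right $2$. If its winding is $3$, it contains both.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each $0$ in the strand is preceded and followed by $21$. There is no subword $21$ before the left zeros or after the right zeros, so only a middle $0$ can be used. The $1$ preceding it comes after a $2$, hence is a left $1$. The $2$ following it comes before a $1$, hence is a right $2$.

(2) Consecutive zeros of the strand are separated by $12$. Between the left zeros and the right zeros, the word reads $1^{ka}[ka+kb]2^{kb}$, and the middle bracket has no subword $12$. Thus each such $12$ uses a left $1$ or a right $2$. Between a left $0$ and a middle $0$ it must use a left $1$. Between a middle $0$ and a right $0$ it must use a right $2$.
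\end{proof}

A \emph{decomposition} of $\omega_j(a,b)$ is a partition of its positions into strands $T_1,\ldots,T_{m_1}$ of type $1$ and $m_2$ strands of type $2$, such that $T_p$ has winding $0$ for $p>kL$. For $1\le s\le L$, we write $W_s$ for the total winding of $T_{k(s-1)+1},\ldots,T_{ks}$.

\begin{lemma}\label{Lem: positivity}
The coefficients of $\chi(G_j(a,b))$ are nonnegative. The monomial $z^\bd$ occurs if and only if $|\bd|=N$ and some decomposition satisfies $W_s\le d_s$ for all $s$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lem: strands}(1), we have $D_2(z)=P_{2,0}-zP_{2,1}$. So the expression in Proposition \ref{Prop: creation}(2) equals
$$P_{1,0}^{\,m_1-kL}\prod_{s=1}^LD_1(z_s)^k\ \cdot\ \sum_{\theta=0}^NP_{2,0}^{\,m_2-\theta}P_{2,1}^{\,\theta}\,H_\theta,$$
where $H_\theta$ is the part of degree $\theta$ of $\prod_s(1-z_s)^{-2k}$. All exponents are nonnegative, and $H_\theta$ contains every monomial of degree $\theta$ with positive coefficient.

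The terms contributing to $y_1\cdots y_n$ correspond to decompositions. A decomposition in which $\theta$ strands of type $2$ have winding $1$ contributes a positive multiple of $H_\theta\prod_sz_s^{W_s}$. Counting zeros gives $\theta+\sum_sW_s=N$, and the assertion follows.
\end{proof}

For $\bd,\bd'\in\Z^L$, write $\bd\trianglelefteq\bd'$ if $d_1+\cdots+d_s\le d'_1+\cdots+d'_s$ for all $s$, with equality for $s=L$. Let $\varepsilon_1,\ldots,\varepsilon_L$ be the standard basis of $\Z^L$, and put $\mathbf 1_a=\varepsilon_1+\cdots+\varepsilon_a$. For $2\le a<b\le c<L$, define
$$\bp(a,b)=k(\mathbf 1_a+\mathbf 1_b+\mathbf 1_{a+b}),\qquad \Delta(a,b,c)=\varepsilon_1-\varepsilon_a-\varepsilon_b+\varepsilon_{c+1}.$$
The $s$th partial sum of $\Delta(a,b,c)$ is
\begin{equation}\label{Eq: Delta}
\begin{cases}\phantom{-}1&\text{if }1\le s<a,\\-1&\text{if }b\le s\le c,\\\phantom{-}0&\text{otherwise.}\end{cases}
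\end{equation}

\begin{prop}\label{Prop: support}
Let $\bp=\bp(a,b)$ and $\Delta=\Delta(a,b,a+b)$.
\begin{enumerate}
\item Both $z^{\bp}$ and $z^{\bp+\Delta}$ occur in $\chi(G_j(a,b))$.
\item If $z^\bd$ occurs in $\chi(G_j(a,b))$, then $\bd\trianglelefteq\bp+\theta\Delta$ for some integer $\theta\ge0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Form $m_2$ strands $21$ from the blocks $2^{m_2}$ and $1^{m_2}$. Let $T_p$ contain the $p$th letters of the outer blocks $1^{m_1}$ and $2^{m_1}$. From each bracket $[n]$ with $n\ge p$, add to $T_p$ the $p$th letter of each of the three blocks. Then $T_p$ reads $1(201)^w2=12(012)^w$ for some $w$. We obtain a decomposition with $(W_1,\ldots,W_L)=\bp$.

We now modify this decomposition. Put $h=ka+kb$, so that $h+1\le kL$. The strand $T_h$ meets only the middle bracket, and $T_{h+1}$ meets no bracket. Remove the left letters from $T_{ka}$, the middle letters from $T_h$, and the right letters from $T_{kb}$. The nine removed letters read
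$$2_{\rm l}\,0_{\rm l}\,1_{\rm l}\ \,2_{\rm m}\,0_{\rm m}\,1_{\rm m}\ \,2_{\rm r}\,0_{\rm r}\,1_{\rm r}.$$
Give $2_{\rm l}0_{\rm l}1_{\rm m}$ to $T_h$, and give $2_{\rm m}0_{\rm r}1_{\rm r}$ to $T_{h+1}$. Give $1_{\rm l}0_{\rm m}2_{\rm r}$ to one strand of type $2$, which then reads $21021$. The new decomposition has $(W_1,\ldots,W_L)=\bp+\Delta-\varepsilon_1$. Now (1) follows from Lemma \ref{Lem: positivity}.

(2) Take a decomposition with $W_s\le d_s$ for all $s$. Let $\theta$ be the number of its strands of type $2$ and winding $1$. Since $\sum_s(d_s-W_s)=\theta$, we have
$$d_1+\cdots+d_s\le W_1+\cdots+W_s+\theta.$$
By Lemma \ref{Lem: strands}(1), the strands of type $1$ contain in total at most $ka-\theta$ left letters $1$ and at most $kb-\theta$ right letters $2$. Suppose that a strand of type $1$ has $\lambda$ left letters $1$ and $\lambda'$ right letters $2$. By Lemma \ref{Lem: strands}(2), its winding is at most each of
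$$3,\qquad 2+\lambda,\qquad 1+\lambda+\lambda'.$$
Summing over $T_1,\ldots,T_{ks}$, we find that $d_1+\cdots+d_s$ is at most each of
$$3ks+\theta,\qquad 2ks+ka,\qquad ks+ka+kb-\theta.$$
By \eqref{Eq: Delta}, these are the $s$th partial sums of $\bp+\theta\Delta$ in the ranges $s<a$, $a\le s<b$ and $b\le s\le a+b$, respectively. For $s>a+b$, the partial sum of $\bp+\theta\Delta$ is $N=|\bd|$.
\end{proof}

\section{Complexity of $\Spec(\Lambda)$}

We use the problem \textsc{Numerical Matching with Target Sums}. Its input consists of positive integers $a_i,b_i,c_i$, for $1\le i\le q$. The question is whether there are $\pi,\pi'\in\Sym_q$ with $a_i+b_{\pi(i)}=c_{\pi'(i)}$ for all $i$. This problem is $\NP$-complete in the strong sense, that is, even when the integers are written in unary \cite[Problem SP17]{GJ}.

\begin{prop}\label{Prop: A2}
In type $A_2^{(1)}$, the set $\Spec(\Lambda)$ is $\NP$-hard for every $\Lambda$ of positive level.
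\end{prop}
\begin{proof}
Take an instance of the matching problem, written in unary. We may assume that $\sum_i(a_i+b_i)=\sum_ic_i$, since otherwise there is no matching. Let $M$ be the largest of the given numbers. Add $M$ to each $a_i$, $2M$ to each $b_i$ and $3M$ to each $c_i$. This does not change the answer, and now
\begin{equation}\label{Eq: ranges}
M<a_i\le2M<b_{i'}\le3M<c_{i''}\le4M
\end{equation}
for all $i,i',i''$. Put $L=5M+1$ and
$$\bd=\sum_{i,i'=1}^q\bp(a_i,b_{i'})+\sum_{i=1}^q\Delta(a_i,b_i,c_i).$$
The negative entries of the second sum lie in positions $s\le3M$ and are at least $-q$. In those positions, the entries of the first sum are at least $kq^2$. Hence $\bd\in\Z_{\ge0}^L$.

Let $J=2|\bd|+L$. We define $\nu$ to be the concatenation of the following words, in increasing order of $j$:
\begin{itemize}
\item $\rho_j$, for $0\le j<J$;
\item $\omega_j(a_i,b_{i'})\,0^{m+k}$, for $J\le j<J+q^2$, where each pair $(i,i')$ is used for exactly one $j$;
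\item $\sigma_j(d_s)$, for $j=J+q^2+2(s-1)$ and $1\le s\le L$.
\end{itemize}
The word $\nu$ can be written down in time polynomial in $q$ and $M$.

Let $G$ be the product of the $q^2$ elements $G_j(a_i,b_{i'})$. It has degree $|\bd|$. By the choice of $J$, Lemma \ref{Lem: round}(2) and Propositions \ref{Prop: annihilation} and \ref{Prop: creation} apply at every step. They give
$$f_\nu v_\Lambda\doteq(Q_{d_L}\cdots Q_{d_1}G)\,v_{J+q^2+2L}.$$
By \eqref{Eq: chi}, we have $\nu\in\Spec(\Lambda)$ if and only if $z^\bd$ occurs in $\chi(G)$. The factors of $\chi(G)$ have nonnegative coefficients by Lemma \ref{Lem: positivity}. So this happens if and only if $z^\bd$ is a product of monomials, one occurring in each factor.

Suppose that a matching $(\pi,\pi')$ exists. By Proposition \ref{Prop: support}(1), we may choose the exponent $\bp(a_i,b_{i'})+\Delta(a_i,b_{i'},a_i+b_{i'})$ when $i'=\pi(i)$, and the exponent $\bp(a_i,b_{i'})$ otherwise. These exponents add up to $\bd$, so $\nu\in\Spec(\Lambda)$.

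Conversely, suppose that $\nu\in\Spec(\Lambda)$. By Proposition \ref{Prop: support}(2), there are integers $\theta_{ii'}\ge0$ such that
\begin{equation}\label{Eq: dominance}
\sum_i\Delta(a_i,b_i,c_i)\ \trianglelefteq\ \sum_{i,i'}\theta_{ii'}\,\Delta(a_i,b_{i'},a_i+b_{i'}).
\end{equation}
By \eqref{Eq: Delta} and \eqref{Eq: ranges}, the partial sums at $s=1$ give $q\le\sum\theta_{ii'}$, and those at $s=3M$ give $-q\le-\sum\theta_{ii'}$. Thus $\sum\theta_{ii'}=q$.

The $L$ partial sums of $\Delta(a,b,c)$ add up to $a+b-c-2$. Hence the partial sums add up to $-2q$ on both sides of \eqref{Eq: dominance}. It follows that the two sides are equal.

Consider the list of $q$ pairs obtained by taking $(a_i,b_{i'})$ with multiplicity $\theta_{ii'}$. Compare the coordinates of the two sides of \eqref{Eq: dominance} in the ranges $(M,2M]$, $(2M,3M]$ and $(3M,L]$. We see that the first entries of these pairs, their second entries and their sums are rearrangements of $(a_i)$, $(b_i)$ and $(c_i)$, respectively. This is a matching.
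\end{proof}

The next lemma allows us to pass to higher rank.

\begin{lemma}\label{Lem: transfer}
Let $\g$ be of any affine type with $\ell\ge3$. There are a dominant integral weight $\Lambda'$ of positive level in type $A_2^{(1)}$ and a polynomial time map $\nu\mapsto\tilde\nu$ such that $\nu\in\Spec(\Lambda')$ if and only if $\tilde\nu\in\Spec(\Lambda)$.
\end{lemma}
\begin{proof}
Since $\ell\ge3$, two of the simple roots $\alpha_1,\ldots,\alpha_\ell$ are joined by a simple edge. Call them $\beta_1$ and $\beta_2$. Let $\Phi$ be the set of real roots of $\g$, and let $\Phi'$ consist of those in the span of $\beta_1,\beta_2,\delta$. We use the following consequences of \cite[Prop.\ 6.3]{Kac}.
\begin{itemize}
\item We have $\Phi+2\delta=\Phi$. Modulo $\frac12\Z\delta$, each real root is a root, or half of a root, of the finite root system with basis $\alpha_1,\ldots,\alpha_\ell$.
\item We have $\Phi'=\{\pm\beta_1,\pm\beta_2,\pm(\beta_1+\beta_2)\}+\eta\Z\delta$ for some $\eta\in\{1,2\}$.
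\end{itemize}

Put $\beta_0=\eta\delta-\beta_1-\beta_2$, and choose $\fsl_2$-triples with $e'_i\in\g_{\beta_i}$ and $f'_i\in\g_{-\beta_i}$. For $i\ne i'$, neither $\beta_i-\beta_{i'}$ nor $2\beta_i+\beta_{i'}$ is a root. Hence the $e'_i,f'_i$ satisfy the Chevalley--Serre relations of type $A_2^{(1)}$. Under their action, $v_\Lambda$ generates an integrable highest weight module. By \cite[Thm.\ 9.11, Cor.\ 10.4]{Kac}, it is an irreducible module $V(\Lambda')$. Its level is positive because $(\Lambda|\delta)>0$.

For a word $\nu$ of length $n$ in $\{0,1,2\}$, put
$$u_s=f'_{\nu_s}\cdots f'_{\nu_1}v_\Lambda,\qquad \mu_s=\Lambda-\beta_{\nu_1}-\cdots-\beta_{\nu_s}.$$
Then $u_s\in V(\Lambda)_{\mu_s}$, and $\nu\in\Spec(\Lambda')$ if and only if $u_n\ne0$.

Let $\mathbb E$ be the set of $x$ in the real Cartan subalgebra with $\delta(x)=1$. The hyperplanes $\gamma=0$, for $\gamma\in\Phi$, divide $\mathbb E$ into alcoves $w^{-1}C$. Here $w$ runs over the Weyl group, and $C$ is defined by $\alpha_i>0$ for all $i\in I$ \cite[\S6.6]{Kac}. No root of $\Phi'$ vanishes on the convex set
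$$\Pi=\{x\in\mathbb E\mid\beta_0(x),\beta_1(x),\beta_2(x)>0\}.$$
For $i=0,1,2$, fix a rational point $x_i\in\Pi$ in an alcove having $\beta_i=0$ as a wall. Such a point is found near a generic point of the corresponding face of $\Pi$. Let $h$ be the height of $\delta$, and fix a rational point $x_*\in C$ with $\alpha_i(x_*)=1/h$ for all $i$. Then a root $\gamma$ has height $h\gamma(x_*)$.

Choose an integer $R\ge1$ such that $|\gamma(x-x')|\le R$ for all $\gamma\in\Phi$ and all $x,x'\in\{x_*,x_0,x_1,x_2\}$. Choose a rational $\xi$ on which $\delta,\beta_1,\beta_2$ vanish, and on which the other roots among $\alpha_1,\ldots,\alpha_\ell$ take the value $4R$. For $\gamma\in\Phi\setminus\Phi'$, the number $\gamma(\xi)$ is a nonzero multiple of $2R$. Translation by $\xi$ therefore permutes the alcoves, and it preserves each $\beta_i$. Set
$$p_0=x_*,\qquad p_s=x_{\nu_s}+(n+s)\xi\quad(1\le s\le n).$$
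We claim that, for $\gamma\in\Phi$ and $0\le s<n$,
\begin{equation}\label{Eq: claim}
\gamma(p_s)>0>\gamma(p_{s+1})\quad\text{implies}\quad\g_\gamma u_s=0.
\end{equation}
If $s=0$, then $\gamma$ is a positive root and $u_0=v_\Lambda$. Let $s\ge1$. Both points lie in $\Pi$, so $\gamma\notin\Phi'$. From $\gamma(p_{s+1}-p_s)<0$ we get $\gamma(\xi)<R$, and hence $\gamma(\xi)\le-2R$. Consequently,
$$\gamma(x_*)\ge\gamma(p_s)+2R(n+s)-R>2n.$$
So $\gamma$ has height greater than $2nh$, while $\Lambda-\mu_s$ has height at most $2nh$. Thus $\mu_s+\gamma$ is not a weight, which proves \eqref{Eq: claim}.

We now construct, for $s=0,\ldots,n$, a word $\tilde\nu$ and a product $\dot w$ of operators $\dot r_i$, with image $w$ in the Weyl group, such that
$$f_{\tilde\nu}v_\Lambda\doteq\dot wu_s,\qquad wp_s\in C.$$
Start with the empty word and $\dot w=1$. To pass from $s$ to $s+1$, repeat the following step as long as $wp_{s+1}\notin C$. Choose $i\in I$ with $\alpha_i(wp_{s+1})<0$, and put $d=\langle h_i,w\mu_s\rangle$. Append $i^{\max\{d,0\}}$ to $\tilde\nu$, and replace $\dot w$ by $\dot r_i\dot w$.

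Each step removes exactly one hyperplane from the set of those separating the current alcove $w^{-1}C$ from $p_{s+1}$, and it adds none. Therefore $\gamma=w^{-1}\alpha_i$ satisfies the hypothesis of \eqref{Eq: claim}, and $e_i\dot wu_s=0$. If $d\ge0$, Lemma \ref{Lem: sl2}(1) shows that the step preserves the relation $f_{\tilde\nu}v_\Lambda\doteq\dot wu_s$. If $d<0$, then $u_s=0$, and the relation is preserved trivially.

Once $wp_{s+1}\in C$, the root $w\beta_{\nu_{s+1}}$ is a simple root $\alpha_i$, by the choice of $x_{\nu_{s+1}}$. Appending the letter $i$ gives $f_{\tilde\nu}v_\Lambda\doteq\dot wu_{s+1}$.

The number of hyperplanes separating $p_s$ from $p_{s+1}$ is $O(n)$ for $s=0$ and $O(1)$ for $s\ge1$. The corresponding roots have $\delta$-coefficient $O(n)$, so each exponent $d=2(\gamma|\mu_s)/(\gamma|\gamma)$ is $O(n)$. Thus the final word $\tilde\nu$ has length $O(n^2)$ and is computed in polynomial time. It lies in $\Spec(\Lambda)$ if and only if $u_n\ne0$.
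\end{proof}

It remains to collect the cases. By Proposition \ref{Prop: known}(1), the nonvanishing of $e(\nu)$ is membership in $\Spec(\Lambda)$. Corollary \ref{Cor: two} deals with type $A_1^{(1)}$. Proposition \ref{Prop: A2} and Lemma \ref{Lem: transfer} give hardness in type $A_2^{(1)}$ and for $\ell\ge3$. Proposition \ref{Prop: known}(2) gives membership in $\NP$ in types $A_\ell^{(1)}$ and $C_\ell^{(1)}$. We have proved the main theorem.

\begin{thm}\label{Thm: main}
Fix an affine type with index set $\{0,1,\ldots,\ell\}$, a dominant integral weight $\Lambda$ of positive level, and a ground field. The problem of deciding, for given $n$ and $\nu\in I^n$, whether $e(\nu)\ne0$ in $R^\Lambda(n)$ is
\begin{enumerate}
\item solvable in polynomial time in type $A_1^{(1)}$,
\item $\NP$-complete in type $A_\ell^{(1)}$ for $\ell\ge2$ and in type $C_\ell^{(1)}$ for $\ell\ge3$,
\item $\NP$-hard in every affine type with $\ell\ge3$.
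\end{enumerate}
\end{thm}

The isomorphism $\F_p\Sym_n\simeq R^{\Lambda_0}(n)$ of \cite{BK1} identifies $e(\nu)$ with the projection onto the simultaneous generalized eigenspace of the Jucys--Murphy elements with eigenvalues $\nu_1,\ldots,\nu_n$. Theorems \ref{Thm: two} and \ref{Thm: main} therefore give the following.

\begin{cor}
Fix a prime $p$. The problem of deciding whether $\nu\in\F_p^n$ is a joint eigenvalue of the Jucys--Murphy elements on $\F_p\Sym_n$, or equivalently the $p$-residue sequence of a standard Young tableau, is $\NP$-complete if $p$ is odd. If $p=2$, it is decided by the inequalities of Theorem \ref{Thm: two}.
\end{cor}

\end{document}
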